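\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[Critical thresholds in Whitney's problem]{Critical thresholds in Whitney's inverted pendulum problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inverted pendulum, Whitney's problem, critical threshold, Riccati inequality, never-falling trajectory}
\subjclass{Primary, 70K40; Secondary, 34C11, 34D09, 60H10}

\begin{abstract}
We study an inverted pendulum whose pivot moves horizontally in an arbitrary prescribed way. Motions that never fall are known to exist, and uniqueness has been obtained for a rod confined to a vertical plane. We prove uniqueness for a rod that can fall in any direction, in every dimension, with or without friction. Exactly one position of release keeps the rod standing forever, and exactly one motion stands on the whole time axis. Without friction, the positions that survive until time $T$ form a set of diameter at most $230\,e^{-T\sqrt{g/\ell}}$, whatever the pivot does, and the exponent is sharp. The proof rests on a Riccati inequality for pairs of motions that does not involve the forcing. We also prove the formula of Stepanov and Skvortsov for white noise forcing, and we find the critical mass ratio for uniqueness when the pivot is carried by a cart driven by a prescribed force.
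\end{abstract}

\maketitle

\section{Introduction}

A rod hinged to the floor of a train can be placed so that it never falls, provided that the motion of the train is known in advance. Courant and Robbins \cite{CR} published this statement in 1941 and attributed the problem to Whitney. They left as exercises the case of an infinite journey, and the case in which the train follows a curve and the rod can fall in any direction. Their topological argument does not say how many such positions there are, or how accurately one of them has to be chosen.

In this paper we answer both questions. Let $r=(x,z)\in\R^n\times\R$ be the unit vector along the rod, let $e=(0,1)$ point upwards, and let $v(t)\in\R^n\times\{0\}$ be the velocity of the pivot. In units in which the length $\ell$ and the gravity $g$ are equal to one,
\begin{equation}\label{main}
r''+\nu r'+\lambda r=-e-v'(t),\qquad |r|=1.
\end{equation}
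Here $\nu\ge0$ is a friction coefficient, and $\lambda(t)$ is the multiplier of the constraint. The physical cases are $n=1$ and $n=2$. We say that the rod \emph{stands} on a time interval if $z>0$ there.

The existence of standing motions has a long history; see \cite{Li,Br} and the account in \cite{Sr}. Polekhin \cite{P1} gave a proof by Wa\.zewski's method, and other proofs are due to Bolotin and Kozlov \cite{BK} and Zubelevich \cite{Zu}. Periodic standing motions are constructed in \cite{P1,P2,BK,Sr}, and related boundary value problems are treated in \cite{LS}.

The closest work on uniqueness is that of Stepanov and Skvortsov \cite{SS1}, for $n=1$ and $\nu=0$. They proved that a two-point boundary value problem has at most one standing solution, and concluded that a single trajectory stands on the whole axis. Their argument compares solutions of a scalar equation and does not extend to $n\ge2$. They also observed numerically that the standing solution minimizes the action. For white noise forcing they derived its law from a formal supersymmetric functional integral, and they studied its Lyapunov exponent in \cite{SS2}. We know of no earlier uniqueness theorem for $n\ge2$ that allows arbitrary forcing, and of no estimate, even for $n=1$, that is uniform in the forcing.

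Our results hold for every continuous $v$, with no bound on its size or growth. We obtain:
\begin{enumerate}
\item uniqueness in every dimension, with a description of the critical threshold formed by the initial states that never fall;
\item the sharp rate of instability, with a constant independent of $v$;
\item hyperbolicity under periodic forcing, almost periodicity under almost periodic forcing, and global minimality of the action.
\end{enumerate}
The second result says that no horizontal shaking can make the pendulum less unstable than it is on a fixed pivot. In contrast, vertical vibration can produce stable standing motions \cite{P4}.

We give two applications. The first is a proof of the Stepanov--Skvortsov formula. The second concerns a pendulum of mass $m$ on a cart of mass $M$, where the force on the cart is prescribed instead of its motion. Uniqueness for all periodic forces then holds exactly when $n=1$ and $m\le M/3$.

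Section 2 contains the main results and the change of variables behind them. We prove uniqueness and the sharp rates in Section 3, and study the never-falling motion in Section 4. Sections 5 and 6 contain the applications. The existence theory for continuous $v$ is given in Appendix A.

\section{Preliminaries and main results}

To remove $v'$ from \eqref{main}, let $p$ be the tangential part of $r'+v$. Then \eqref{main} is equivalent to the following system on the tangent bundle of the sphere $S^n$:
\begin{subequations}\label{sys}
\begin{align}
r'&=p-v+(v\cdot r)r,\\
p'&=-e+zr-(\nu+v\cdot r)r'-(p\cdot r')r .
\end{align}
\end{subequations}
This system makes sense for every continuous $v$, and we call its solutions \emph{motions}. If $r(t)$ is a motion, then $r(-t)$ is a motion with pivot velocity $-v(-t)$ and friction $-\nu$. For this reason we allow $\nu\in\R$ in the auxiliary statements. We write $S^n_+$ for the open upper hemisphere.

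\begin{theorem}[Existence]\label{exist}
Let $v$ be continuous and $\nu\in\R$. Every motion is defined for all time. It depends continuously, locally uniformly in time, on its initial data and on $v$. Moreover:
\begin{enumerate}
\item If $z(t_1)=z'(t_1)=0$, then $z(t)<0$ for all $t\ne t_1$ near $t_1$. In particular, if $z\ge0$ on an interval, then $z>0$ in its interior.
\item If $z\ge0$ and $|v|\le L$ on an interval of length one, then $|p|\le R$ on that interval, where $R$ depends only on $L$ and $\nu$.
\item Some motion with $r'(0)=0$ stands on $[0,\infty)$. For each $r_0\in S^n_+$, some motion with $r(0)=r_0$ stands on $[0,\infty)$. Some motion stands on $\R$.
\end{enumerate}
\end{theorem}

Adding a constant to $v$ does not change the set of curves $r(t)$. This is clear from \eqref{main} for smooth $v$, and follows by approximation in general.

In the next three theorems $n\ge1$, $\nu\ge0$, and $v:\R\to\R^n$ is any continuous function.

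\begin{theorem}[Uniqueness]\label{th1}
\leavevmode
\begin{enumerate}
\item There is exactly one position from which the rod, released with $r'(0)=0$, stands on $[0,\infty)$.
\item There is a continuous tangent vector field $U$ on $S^n_+$ such that a motion with $r(0)\in S^n_+$ stands on $[0,\infty)$ if and only if
\[
r'(0)=U(r(0)).
\]
For $n=1$, the rod falls to the right if its angular velocity is above this threshold, and to the left if it is below.
\item Exactly one motion $r_*$ stands on $\R$. It depends continuously on $v$ for locally uniform convergence.
\end{enumerate}
\end{theorem}

Put
\[
\sigma=\frac{\sqrt{\nu^2+4}-\nu}{2}.
\]
The numbers $\sigma$ and $-(\sigma+\nu)$ are the eigenvalues of the upright equilibrium on a fixed pivot.

\begin{theorem}[Sharp rates]\label{th2}
There is a constant $C$, depending only on $\nu$, with the following properties.
\begin{enumerate}
\item Let $\Sigma_T$ be the set of positions from which the rod, released with $r'(0)=0$, stands on $[0,T)$. Then
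\[
\operatorname{diam}\Sigma_T\le Ce^{-\sigma T}.
\]
\item If two motions stand on $(-S,T)$, where $0<S,T\le\infty$, then
\[
|r_1(0)-r_2(0)|\le C\max\{e^{-\sigma T},\,e^{-(\sigma+\nu)S}\}.
\]
\end{enumerate}
Distances are Euclidean. For $\nu=0$ one can take $C=230$. Neither exponent can be improved.
\end{theorem}

Thus a rod placed uniformly at random stands until time $T$ with probability $O(e^{-n\sigma T})$, uniformly over all journeys.

\begin{theorem}[The never-falling motion]\label{th3}
\leavevmode
\begin{enumerate}
\item If $v'$ is continuous and $\tau$-periodic, then $r_*$ is $\tau$-periodic and hyperbolic. It has $n$ Floquet multipliers of modulus at least $e^{\sigma\tau}$ and $n$ of modulus at most $e^{-(\sigma+\nu)\tau}$.
\item If $v'$ is almost periodic in the sense of Bohr, then so is $r_*$.
\item Let $\nu=0$. A motion that stands on $[t_1,t_2]$ is the unique minimizer of
\[
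\mathcal A(r)=\int_{t_1}^{t_2}\Big(\frac12|r'|^2+v\cdot r'-z\Big)\,dt
\]
among all $H^1$ paths in $S^n$ with the same endpoints, including those that pass below the floor.
\end{enumerate}
\end{theorem}

The starting point of the proofs is that, for smooth $v$, the height solves the linear equation
\begin{equation}\label{height}
z''+\nu z'+\lambda z=-1 .
\end{equation}
The forcing enters only through $\lambda$, and standing means that this solution stays positive. Dividing by the height eliminates $\lambda$. For two standing motions we set
\begin{equation}\label{var}
\delta=|r_1-r_2|,\qquad \zeta=\sqrt{z_1z_2},\qquad q=\frac{\delta}{\zeta},\qquad W=\zeta\delta'-\delta\zeta' .
\end{equation}
We will show that, wherever $\delta>0$,
\begin{equation}\label{key}
q'=\frac{W}{\zeta^2},\qquad W'+\nu W\ge\zeta q .
\end{equation}
This is a linear system of inequalities in the $(q,W)$ plane, in which neither $v$ nor $n$ appears. Its coefficient $\zeta$ is unknown and may be arbitrarily small. We only know that $\zeta\le1$ and $\zeta q\le2$, and this turns out to be enough.

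The quotient $q^2$ was used by J\"ager and Kaul \cite{JK} in their maximum principle for harmonic maps into a hemisphere. The identity behind Theorem \ref{th3}(3) is likewise an analogue of a device from that theory; see \cite{SaSh}. The additional ingredients here are the term $\zeta q$ produced by gravity and the estimates of Lemma \ref{ode}.

\section{Proof of Theorems \ref{th1} and \ref{th2}: Analysis of pairs of motions}

Throughout this section $\nu\in\R$, and $\sigma=\sigma(\nu)$ is the positive root of $\sigma^2+\nu\sigma=1$. Note that $\sigma(-\nu)=\sigma(\nu)+\nu$.

\subsection{The linear inequality}

\begin{lemma}\label{pair}
On an interval where two motions stand and $r_1\ne r_2$, the functions $q$ and $W$ are $C^1$ and satisfy \eqref{key}.
\end{lemma}

\begin{proof}
The first relation is the quotient rule. For the second, suppose first that $v$ is smooth. Put $w=r_1-r_2$ and $\Lambda=(\lambda_1+\lambda_2)/2$. Then
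\[
w''+\nu w'=-\lambda_1r_1+\lambda_2r_2,\qquad w\cdot r_1=-w\cdot r_2=\frac{\delta^2}{2}.
\]
Hence $w\cdot(w''+\nu w')=-\Lambda\delta^2$, and
\begin{equation}\label{sub}
\delta''+\nu\delta'+\Lambda\delta=\frac{|w'|^2-\delta'^2}{\delta}\ge0 .
\end{equation}
By \eqref{height}, $y_i=z_i'/z_i$ satisfies $y_i'+y_i^2+\nu y_i+\lambda_i=-1/z_i$. Since $\zeta'/\zeta=(y_1+y_2)/2$, averaging these two equations gives
\begin{equation}\label{super}
\frac{\zeta''+\nu\zeta'+\Lambda\zeta}{\zeta}
=-\frac12\Big(\frac1{z_1}+\frac1{z_2}\Big)-\frac{(y_1-y_2)^2}{4}\le-\frac1\zeta .
\end{equation}
Therefore
\[
W'+\nu W=\zeta(\delta''+\nu\delta')-\delta(\zeta''+\nu\zeta')\ge\delta=\zeta q .
\]

Now let $v$ be continuous. By (\ref{sys}a), the terms containing $v$ in $\delta'/\delta$ and in $\zeta'/\zeta$ are both equal to $v\cdot(r_1+r_2)/2$. They cancel in $W$, and
\[
W=\delta\zeta\Big(\frac{w\cdot(p_1-p_2)}{\delta^2}-\frac{p_1\cdot e}{2z_1}-\frac{p_2\cdot e}{2z_2}\Big).
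\]
This is a smooth function of $(r_1,p_1,r_2,p_2)$, so $W$ is $C^1$. On a compact subinterval, approximate $v$ uniformly by smooth functions and keep the initial data fixed. By \eqref{sys} the motions converge in $C^1$, and the inequality passes to the limit.
\end{proof}

\subsection{Phase plane estimates}

\begin{lemma}\label{ode}
Let $0<T\le\infty$. Suppose that $q>0$ and $W$ are $C^1$ functions on $[0,T)$ satisfying \eqref{key}, where $\zeta$ is continuous and $0<\zeta\le1$. Assume that $W(0)\ge0$. There are positive constants $c$ and $C_1$, depending only on $\nu$, such that:
\begin{enumerate}
\item $q$ is increasing, and $q(t)\ge ce^{\sigma t}q(0)$ on $[0,T)$;
\item if also $\zeta q\le2$, then $q(t)\le C_1$ for $0\le t<T-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $Y=e^{\nu t}W$ satisfies $Y'\ge e^{\nu t}\zeta q>0$. Thus $W>0$ for $t>0$, and $q$ is increasing. In particular the hypotheses hold with any later initial time.

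\emph{Step 1.} We claim that
\begin{equation}\label{kick}
W(t+1)\ge c_0\,q(t)\quad\text{for }0\le t<T-1,\qquad c_0=\tfrac14e^{-2|\nu|}.
\end{equation}
It suffices to take $t=0$. For $s\in(0,1]$ the coefficient $\zeta$ cancels in the product
\[
\Big(-\frac1q\Big)'\Big[\big(2\sqrt Y\big)'\Big]^2=\frac{W}{\zeta^2q^2}\,\frac{Y'^2}{Y}\ge e^{\nu s}\ge e^{-|\nu|}.
\]
Take cube roots, integrate over $(0,1)$, and apply H\"older's inequality with exponents $3$ and $3/2$. This gives
\[
e^{-|\nu|/3}\le q(0)^{-1/3}\big(2\sqrt{Y(1)}\big)^{2/3},
\]
which implies \eqref{kick}.

\emph{Step 2.} Put $\beta=\sigma^{-2}$ and $K=q^\beta W$. By the inequality between the arithmetic and geometric means,
\[
K'\ge\frac{\beta q^{\beta-1}W^2}{\zeta^2}+\zeta q^{\beta+1}-\nu K
\ge\Big(2\sqrt{\beta/\zeta}-\nu\Big)K\ge(\beta+1)\sigma K .
\]
In the last step we used $\zeta\le1$ and $2/\sigma-\nu=1/\sigma+\sigma$. If $T>1$, then $K(1)\ge c_0q(0)^{\beta+1}$ by \eqref{kick}. Also
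\[
(q^{\beta+1})'=(\beta+1)K/\zeta^2\ge(\beta+1)K .
\]
For $1\le t<T$ it follows that
\begin{align*}
q(t)^{\beta+1}&\ge q(0)^{\beta+1}\Big[1+\frac{c_0}{\sigma}\big(e^{(\beta+1)\sigma(t-1)}-1\big)\Big]\\
&\ge\min\{1,c_0/\sigma\}\;q(0)^{\beta+1}e^{(\beta+1)\sigma(t-1)} .
\end{align*}
The final bound also holds for $t\le1$, since $q$ is increasing. This proves (1).

\emph{Step 3.} If $\zeta q\le2$, then $H=qW$ satisfies the Riccati inequality
\begin{equation}\label{ric}
H'\ge\frac{H^2}{(\zeta q)^2}-\nu H\ge\frac{H^2}{4}-|\nu|H .
\end{equation}
Let $t+2<T$. If $H(t+1)\ge8(1+|\nu|)$, then $H'\ge H^2/8$ from time $t+1$ on, and $H$ blows up no later than $t+2$. This is impossible. By \eqref{kick},
\[
c_0\,q(t)^2\le H(t+1)<8(1+|\nu|),
\]
which proves (2).
\end{proof}

\begin{lemma}\label{sep}
Suppose that two motions stand on $[0,T)$, with $q(0)>0$ and $q'(0)\ge0$. Then $q$ is increasing on $[0,T)$, $T$ is finite, and $\delta(0)\le Ce^{-\sigma T}$, where $C$ depends only on $\nu$.
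\end{lemma}

\begin{proof}
Apply Lemmas \ref{pair} and \ref{ode} on the largest subinterval $[0,T')$ on which $q>0$. Since $q$ increases there, $T'=T$. We have $\zeta q=\delta\le2$. If $T>2$, the two parts of Lemma \ref{ode} give
\[
ce^{\sigma t}q(0)\le C_1\qquad\text{for }0\le t<T-2 .
\]
So $T$ is finite, and $\delta(0)\le q(0)\le(C_1/c)e^{-\sigma(T-2)}$. If $T\le2$, use $\delta(0)\le2$.
\end{proof}

For $\nu=0$ the proofs give $c=1/(2\exp(1))$ and $C_1=\sqrt{32}$. Hence we can take $C=8\sqrt2\,\exp(3)<230$.

\subsection{Uniqueness}
We first show that any two different motions that stand on $[0,\infty)$ satisfy
\begin{equation}\label{mono}
q(t)>0\quad\text{and}\quad q'(t)<0\qquad\text{for all }t\ge0 .
\end{equation}
By Lemma \ref{sep}, there is no time at which $q>0$ and $q'\ge0$. Suppose that $q(t_1)=0$. The motions are different, so $r_1'(t_1)\ne r_2'(t_1)$, and $q>0$ just after $t_1$. By the mean value theorem there are times arbitrarily close to $t_1$ at which $q>0$ and $q'>0$. This contradiction proves \eqref{mono}.

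All the existence statements in Theorem \ref{th1} are contained in Theorem \ref{exist}. Two motions released at rest from different positions have $q'(0)=0$. Two motions that start from the same position have $q(0)=0$. Both situations are excluded by \eqref{mono}, which gives uniqueness in (1) and (2). If two different motions stand on $\R$, then \eqref{mono} gives $q'(0)<0$. Applied to the reversed motions, it gives $q'(0)>0$. This proves uniqueness in (3).

For continuity, let $v_k\to v$ locally uniformly. The values $p(0)$ of the corresponding never-falling motions are bounded, by Theorem \ref{exist}(2). Every limit point of their initial data generates a motion for $v$ with $z\ge0$ on $\R$. By Theorem \ref{exist}(1) this motion stands, so it is $r_*$. The same argument shows that $U(r_0)$ is jointly continuous in $r_0$ and $v$.

Finally let $n=1$, and write $r=(\sin\theta,\cos\theta)$. Let $\theta_2$ be a motion that stands on $[0,\infty)$, and let $\theta_1(0)=\theta_2(0)$ and $\theta_1'(0)>\theta_2'(0)$. As above, $q>0$ and $q'>0$ at arbitrarily small positive times. By Lemma \ref{sep}, $\theta_1>\theta_2$ for as long as the first rod stands, and that rod falls in finite time. Since $\theta_2>-\pi/2$, it falls at $\theta_1=\pi/2$. The other case is symmetric. This completes the proof of Theorem \ref{th1}.

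\subsection{Sharp rates}
Two different points of $\Sigma_T$ give $q'(0)=0$, so Theorem \ref{th2}(1) follows from Lemma \ref{sep}. In (2) we may assume that $q(0)>0$. If $q'(0)\ge0$, Lemma \ref{sep} gives $\delta(0)\le Ce^{-\sigma T}$. If $q'(0)\le0$, we apply it to the reversed motions and get $\delta(0)\le Ce^{-(\sigma+\nu)S}$.

For sharpness take $v=0$. A rod released at an angle $\theta_0>0$ moves in a vertical plane. While it stands, $\theta\ge\theta_0$ and $\theta''+\nu\theta'=\sin\theta\le\theta$. The impulse response of $\frac{d^2}{dt^2}+\nu\frac{d}{dt}-1$ is positive, so comparison gives $\theta(t)\le\theta_0e^{\sigma t}$. Thus $\Sigma_T$ contains the cap of angular radius $e^{-\sigma T}$ about $e$. These motions, together with the equilibrium, show that $\sigma$ is sharp in (1). The motions on the unstable and stable manifolds of the equilibrium show that $\sigma$ and $\sigma+\nu$ are sharp in (2). Theorem \ref{th2} is proved.

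\section{Proof of Theorem \ref{th3}: The never-falling motion}

\subsection{Periodic forcing}
If $v'$ is $\tau$-periodic, then $r_*(\cdot+\tau)$ also solves \eqref{main} and stands on $\R$. Hence it equals $r_*$.

A complex solution $\varphi$ of the equation linearized at $r_*$ satisfies
\[
\varphi\cdot r_*=0,\qquad \varphi''+\nu\varphi'+\lambda\varphi\in\mathbb C\,r_* .
\]
So $\delta=|\varphi|$ satisfies $\delta''+\nu\delta'+\lambda\delta\ge0$ wherever it is positive. Together with \eqref{height}, this gives \eqref{key} for $\zeta=z_*$ and $q=|\varphi|/z_*$. Therefore Lemma \ref{ode}(1) applies, forwards and backwards in time.

Let $\varphi\not\equiv0$ satisfy $\varphi(t+\tau)=\mu\varphi(t)$, so that $q(t+\tau)=|\mu|q(t)$. Choose $t_1$ with $q(t_1)>0$. If $q'(t_1)\ge0$, then $|\mu|^k\ge ce^{\sigma k\tau}$ for every $k\ge1$, and $|\mu|\ge e^{\sigma\tau}$. If $q'(t_1)\le0$, time reversal gives $|\mu|\le e^{-(\sigma+\nu)\tau}$.

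It remains to count the multipliers. The solutions belonging to those inside the unit circle tend to zero as $t\to\infty$. A nonzero solution with $\varphi(0)=0$ does not, because its quotient $q$ is increasing for $t>0$ and $z_*$ is bounded below. Hence $\varphi\mapsto\varphi(0)$ is injective on the stable space, which has dimension at most $n$. The same holds for the unstable space. The two dimensions add up to $2n$, and (1) follows.

\subsection{Almost periodic forcing}
It suffices to show that for each $\varepsilon>0$ there is $\varepsilon'>0$ such that every $\varepsilon'$-almost period of $v'$ is an $\varepsilon$-almost period of $r_*$. Otherwise there are $s_k$ and $t_k$ with
\[
\sup_t|v'(t+s_k)-v'(t)|\to0,\qquad |r_*(t_k+s_k)-r_*(t_k)|\ge\varepsilon .
\]
The velocities $v(t_k+\cdot)-v(t_k)$ and $v(t_k+s_k+\cdot)-v(t_k+s_k)$ are uniformly Lipschitz. Along a subsequence they converge locally uniformly to the same limit. Their never-falling motions are $r_*(t_k+\cdot)$ and $r_*(t_k+s_k+\cdot)$. This contradicts the continuity in Theorem \ref{th1}(3), and proves (2).

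\subsection{Minimality}
Let $r$ stand on $[t_1,t_2]$, and let $r+w$ be a competing path, so that $r\cdot w=-|w|^2/2$. For smooth $v$, integration by parts and \eqref{main} give
\[
\mathcal A(r+w)-\mathcal A(r)=\int\Big(\frac12|w'|^2+\lambda\,r\cdot w\Big)dt=\frac12\int\big(|w'|^2-\lambda|w|^2\big)\,dt .
\]
Substitute $-\lambda=(z''+1)/z$ and integrate by parts again:
\begin{equation}\label{action}
\mathcal A(r+w)-\mathcal A(r)=\frac12\int\Big(z^2\Big|\Big(\frac wz\Big)'\Big|^2+\frac{|w|^2}{z}\Big)dt .
\end{equation}
If $w$ did not vanish at the endpoints, the right side would contain in addition the boundary values of $(r'+v)\cdot w+z'|w|^2/(2z)$. For continuous $v$, approximate $v$ and $r$ as in Lemma \ref{pair}, keeping the competing path fixed. The boundary terms tend to zero, so \eqref{action} still holds. Its right side is positive unless $w=0$. This proves (3).

\section{Application to white noise forcing}

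Let $n=1$, $\nu=0$ and $v=-\sqrt{2\alpha}\,B$, where $\alpha>0$ and $B$ is a two-sided Brownian motion with $B(0)=0$. With $r=(\sin\theta,\cos\theta)$ and $u=\theta'$, system \eqref{sys} becomes
\[
d\theta=u\,dt,\qquad du=\sin\theta\,dt+\sqrt{2\alpha}\cos\theta\,dB .
\]
There is no It\^o correction, since $\theta$ is $C^1$. The generator is
\[
\mathcal L=u\,\partial_\theta+\sin\theta\,\partial_u+\alpha\cos^2\theta\,\partial_u^2 .
\]
Theorem \ref{th1} applies to every path of $B$. The never-falling motion is a measurable function of the path, and it is stationary because $B$ has stationary increments. For $|\theta|<\pi/2$, let $\Phi(\theta,u)$ be the probability that the rod started from $(\theta,u)$ falls to the right.

\begin{theorem}\label{th4}
The function $\Phi$ is smooth. It is the unique bounded $C^2$ solution of $\mathcal L\Phi=0$ in the strip $|\theta|<\pi/2$ with boundary values $1$ on $\{\theta=\pi/2,\ u>0\}$ and $0$ on $\{\theta=-\pi/2,\ u<0\}$. The state $(\theta_*,\theta_*')$ of the never-falling motion has the density
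\begin{equation}\label{dens}
\Phi_\theta(\theta,u)\,\Phi_u(\theta,-u)+\Phi_u(\theta,u)\,\Phi_\theta(\theta,-u).
\end{equation}
\end{theorem}

With $\psi(\theta,u)=\frac12-\Phi(\theta,-u)$, expression \eqref{dens} is the Poisson bracket of $\psi(\theta,u)$ and $\psi(\theta,-u)$. This is the formula proposed in \cite{SS1}, and the theorem identifies their auxiliary function $\psi$ in terms of a probability of falling.

\begin{proof}
\emph{Step 1: two independent threshold curves.} As in \cite{SS1}, we use the coordinates $\xi=\operatorname{artanh}(\sin\theta)$ and $\omega=\xi'=u/\cos\theta$. For two motions,
\[
q=2\sinh\big(|\xi_1-\xi_2|/2\big).
\]
By Theorem \ref{th1} and \eqref{mono}, the states that stand on $[0,\infty)$ form the graph $\omega=U_+(\xi)$ of a continuous, strictly decreasing function on $\R$. Likewise, those that stand on $(-\infty,0]$ form the graph of a continuous, strictly increasing function $U_-$. The graphs meet exactly at the never-falling state.

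The function $U_+$ depends only on the future of $B$, and $U_-$ only on its past, so they are independent. By time reversal, $U_-$ has the law of $-U_+$. Put
\[
F_\pm(\xi,\omega)=\PP\big(U_\pm(\xi)<\omega\big).
\]
By Theorem \ref{th1}(2), $F_+$ is $\Phi$ in the new coordinates. It is nondecreasing in each variable.

\emph{Step 2: the equation for $\Phi$.} Extend $\Phi$ by zero outside the strip, and let $P_t$ be the transition semigroup on $\R^2$. To fall by time $t$ from a fixed compact subset of the strip, the rod must reach a speed of order $1/t$. By Doob's inequality this has probability $O(t^2)$. The Markov property then gives $P_t\Phi-\Phi=O(t^2)$ on that set.

In the variables $\theta$ and $J=u+v\cos\theta$, each path of the system is governed by the Hamiltonian $\frac12(J-v\cos\theta)^2+\cos\theta$. So the flow preserves $d\theta\,du$, and $P_t$ is a strongly continuous semigroup on $L^1$. By time reversal, its adjoint $P_t^*$ is obtained by conjugating it with $u\mapsto-u$. For a test function $\chi$ supported in the strip,
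\[
0=\lim_{t\to0}\frac1t\int\chi\,(P_t\Phi-\Phi)=\lim_{t\to0}\frac1t\int_0^t\!\!\int\Phi\,P_s^*\mathcal L^*\chi\;ds=\int\Phi\,\mathcal L^*\chi .
\]
Thus $\mathcal L\Phi=0$ in distributions.

H\"ormander's theorem \cite{Ho} states that $X_1^2+X_0$ is hypoelliptic if the smooth vector fields $X_0,X_1$ and their brackets span at every point. Here $X_1=\sqrt\alpha\cos\theta\,\partial_u$ and $[X_1,X_0]$ already span in the strip. So $F_+$ agrees almost everywhere with a smooth function. Being monotone in both variables, it agrees with that function everywhere. In particular $U_+(\xi)$ has no atoms, and
\begin{equation}\label{Fm}
F_-(\xi,\omega)=1-F_+(\xi,-\omega).
\end{equation}

The stated boundary values follow from continuous dependence and dominated convergence, since the flow crosses those parts of the boundary transversally. As $U_+(\xi)$ has no atoms, from any given state the rod falls almost surely. By Theorem \ref{exist}(1), it falls through one of those two parts. Optional stopping now shows that every bounded solution with these boundary values equals $\Phi$.

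\emph{Step 3: the law of the intersection.} Let $k$ be a smooth probability density supported in $[-\varepsilon,\varepsilon]$. Shift the two graphs vertically by independent amounts $h_\pm$ with density $k$. The shifted graphs meet in at most one point $Z_\varepsilon$. For each path of $B$, this point exists when $\varepsilon$ is small and tends to the never-falling state as $\varepsilon\to0$.

Let $\chi\ge0$ be continuous with compact support, and put $\chi(Z_\varepsilon)=0$ if the graphs do not meet. For fixed $U_\pm$, substitute $h_\pm=\omega-U_\pm(\xi)$. Since $h_+-h_-=(U_--U_+)(\xi)$ is continuous and strictly increasing in $\xi$, the average of $\chi(Z_\varepsilon)$ over $h_\pm$ is the Stieltjes integral
\begin{equation}\label{stj}
\iint\chi(\xi,\omega)\,k(\omega-U_+)\,k(\omega-U_-)\,(dU_--dU_+)\,d\omega .
\end{equation}
Let $F_\pm^\varepsilon$ be the convolution of $F_\pm$ with $k$ in $\omega$. It is the expectation of $\int_{-\infty}^{\omega-U_\pm(\xi)}k$. Hence
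\[
\E\,k(\omega-U_\pm)=\partial_\omega F^\varepsilon_\pm,\qquad
\E\big[k(\omega-U_\pm)\,dU_\pm\big]=-\partial_\xi F_\pm^\varepsilon\,d\xi .
\]
The second identity is between measures in $\xi$, and follows from the chain rule for continuous monotone functions. Take expectations in \eqref{stj}. By independence and Tonelli's theorem,
\[
\E\,\chi(Z_\varepsilon)=\iint\chi\,\big(\partial_\xi F_+^\varepsilon\,\partial_\omega F_-^\varepsilon-\partial_\omega F_+^\varepsilon\,\partial_\xi F_-^\varepsilon\big)\,d\xi\,d\omega .
\]
Let $\varepsilon\to0$. Since $F_\pm$ are smooth, the law of the never-falling state is the two-form $dF_+\wedge dF_-$. Writing it in the coordinates $(\theta,u)$ and using \eqref{Fm}, we obtain \eqref{dens}.
\end{proof}

\section{Application to a pendulum on a cart}

Suppose now that the pivot is a cart of mass $M>0$, free to move in $\R^n$ under a prescribed horizontal force $F(t)$. The rod carries a point mass $m>0$, and there is no friction. After the horizontal motion of the center of mass is split off, the rod has the Lagrangian
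\[
\frac12\big(a|x'|^2+z'^2\big)-z+f(t)\cdot x,\qquad a=\frac{M}{M+m},\quad f=-\frac{F}{M+m}.
\]
The equations of motion are
\begin{equation}\label{cart}
ax''+\lambda x=f,\qquad z''+\lambda z=-1,\qquad |x|^2+z^2=1 .
\end{equation}
Equation \eqref{main} with $\nu=0$ is the limiting case $a=1$. Periodic standing motions in systems of this kind are constructed in \cite{BK,P3}. The next theorem shows that their uniqueness depends on the dimension and on the mass ratio.

\begin{theorem}\label{th5}
Every continuous $\tau$-periodic force admits a $\tau$-periodic standing solution of \eqref{cart}. Moreover:
\begin{enumerate}
\item If $n=1$ and $m\le M/3$, this solution is unique.
\item If $n=1$ and $m>M/3$, or if $n\ge2$ and $m>0$, then some smooth periodic force admits at least two standing solutions with its period.
\end{enumerate}
\end{theorem}

\begin{proof}
As in \cite{BK}, we minimize the action. By the direct method it has a minimizer among $\tau$-periodic $H^1$ loops in $S^n$, and the minimizer is a $C^2$ solution of \eqref{cart}. Replacing $z$ by $|z|$ lowers the action unless $z\ge0$. At a zero of $z$ we would then have a minimum with $z''=-1$, which is impossible. So every minimizer stands.

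Let $n=1$, $x=\sin\theta$ and $D=a+(1-a)x^2$. The equation of motion is
\[
D\theta''+(1-a)\sin\theta\cos\theta\,\theta'^2=\sin\theta+f\cos\theta .
\]
Define $\xi$ by $d\xi=D\,d\theta/\cos\theta$; for $a=1$ this is the variable of \cite{SS1}. Then
\begin{equation}\label{xi}
\xi''=\tan\theta+f+h(x)\,\xi'^2,\qquad h(x)=\frac{x}{D^2},\qquad h'(x)=\frac{a-3(1-a)x^2}{D^3}.
\end{equation}
The function $h$ is nondecreasing on $(-1,1)$ exactly when $a\ge3/4$, that is, when $m\le M/3$. In that case, suppose that the difference $\xi_1-\xi_2$ of two periodic solutions has a positive maximum. At that time $\xi_1'=\xi_2'$, and \eqref{xi} gives $\xi_1''>\xi_2''$. This contradiction proves (1).

For (2), note that every smooth loop in $S^n_+$ solves \eqref{cart} for a smooth force: take $\lambda=-(1+z'')/z$ and $f=ax''+\lambda x$. It suffices to find such a loop that does not minimize its own action, since a minimizer is then a second solution. We use
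\[
\theta(t)=\theta_0+\varepsilon\sin(t/\varepsilon^2),\qquad\tau=2\pi\varepsilon^2 .
\]
The mean value of $\theta'^2$ is $1/(2\varepsilon^2)$.

Let $n=1$ and $a<3/4$, and choose $\theta_0\in(0,\pi/2)$ with $h'(\sin\theta_0)<0$. In the variable $\xi$ the kinetic energy is $\frac12\kappa\xi'^2$, where $\kappa=dx/d\xi=\cos^2\theta/D$. The first variation of the action in the direction of a constant shift of $\xi$ is
\[
\int_0^\tau\kappa\,\big(-\xi''+\tan\theta+f+h(x)\xi'^2\big)\,dt .
\]
The bracket vanishes on our loop, so the second variation in this direction is
\[
\int_0^\tau\kappa\Big(\frac{d\tan\theta}{d\xi}+\kappa\,h'(x)\,\xi'^2\Big)dt .
\]
This is negative for small $\varepsilon$.

Let $n\ge2$ and $a<1$. Take $\theta_0=\pi/4$ and $x=(\sin\theta,0,\dots,0)$. As in Section 4.3, the second variation along a tangent field $\varphi=(\varphi_x,\varphi_z)$ is
\[
\int_0^\tau\big(a|\varphi_x'|^2+\varphi_z'^2-\lambda|\varphi|^2\big)\,dt .
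\]
Choose $\varphi=z\,e_2$, where $e_2$ is the second horizontal unit vector. The second variation becomes
\[
\int_0^\tau\big(az'^2+z(1+z'')\big)\,dt=\int_0^\tau\big(z-(1-a)z'^2\big)\,dt ,
\]
which is again negative for small $\varepsilon$.
\end{proof}

\appendix

\section{Proof of Theorem \ref{exist}}

For smooth $v$ the existence statements are essentially known \cite{P1,BK,Zu}. We follow the retraction argument of \cite{CR,P1}, with estimates that do not involve $v'$.

Put $b=v\cdot r$. From \eqref{sys},
\[
\tfrac12(|p|^2)'=-p\cdot e-(\nu+b)\big(|p|^2-p\cdot v\big).
\]
Thus, where $|v|\le L$,
\begin{equation}\label{gron}
\big|(|p|^2)'\big|\le C_L(1+|p|^2).
\end{equation}
Here and below $C_L$ depends only on $L$ and $\nu$. The right side of \eqref{sys} is polynomial in $(r,p,v)$, so global existence and continuous dependence follow.

The vertical component $\eta=p\cdot e$ satisfies
\begin{equation}\label{eta}
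z'=\eta+bz,\qquad \eta'=-(1-z^2)-(\nu+b)z'-\big(|p|^2-p\cdot v\big)z .
\end{equation}
If $z(t_1)=z'(t_1)=0$, then $\eta(t_1)=0$ and $\eta'(t_1)=-1$. The derivative of $z\exp(-\int b)$ has the sign of $\eta$, so this function has a strict local maximum at $t_1$. This proves (1).

In the situation of (2), $y=\eta/z$ is defined in the interior of the interval. By \eqref{eta},
\[
y'\le-y^2-|p|^2-(\nu+2b)y-(\nu+b)b+p\cdot v\le-\tfrac12\big(y^2+|p|^2\big)+C_L .
\]
Suppose that $|p|^2\ge2C_L+49$ throughout. Then $(\arctan(y/7))'\le-7/2$ on an interval of length one, which is impossible because $7/2>\pi$. So $|p|^2<2C_L+49$ at some time, and \eqref{gron} gives (2).

For (3), let $V$ be a continuous tangent field on the closed hemisphere, with $V\cdot e\le0$ on the equator. We claim that some motion with $p(0)=V(r(0))$ stands on $[0,\infty)$. Otherwise each of these motions has a first time $t_1\ge0$ with $z(t_1)=0$. At that time $z'\le0$; for initial points on the equator this follows from \eqref{eta} and the assumption on $V$. By (1), $z<0$ immediately after $t_1$. Hence $t_1$ depends continuously on $r(0)$. The map $r(0)\mapsto r(t_1)$ is then a retraction of the closed hemisphere onto the equator, which is impossible.

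The choice $V(r)=v(0)-(v(0)\cdot r)r$ gives a standing motion with $r'(0)=0$.

Given $r_0\in S^n_+$, choose instead $V_k(r)=-k\big(r_0-(r_0\cdot r)r\big)$. We obtain standing motions with initial points $r_k\in S^n_+$, and $|V_k(r_k)|$ is bounded by (2). Since $-r_0$ is not in the closed hemisphere, $r_k\to r_0$. A subsequence of these motions converges to a motion with $r(0)=r_0$ and $z\ge0$ on $[0,\infty)$. It stands by (1).

Finally, take motions that stand on $[-k,\infty)$. By (2), a subsequence of their states at time zero converges. The limiting motion has $z\ge0$ on $\R$, and it stands by (1). \qed

\end{document}
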